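\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Modular lattices freely generated by posets]{On the modular lattices freely generated by finite posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modular lattice freely generated by a finite poset is either finite or has an unsolvable word problem. In the second case it also has a non-trivial interval without covers. Both phenomena occur already in the modular lattice freely generated by a $3$-frame. As consequences, the variety of modular lattices is generated neither by its computable members nor by its splitting members, and it has no maximal proper subvariety.
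\end{abstract}

\maketitle

\section{Introduction}

For a finite poset $P$, let $FM(P)$ denote the modular lattice freely generated by $P$. We write $FM(n)$ if $P$ is an $n$-element antichain, and $n_1+\dots+n_k$ for a disjoint union of chains of sizes $n_i$. Dedekind \cite{ded} found that $FM(3)$ has $28$ elements. After many special cases had been settled, cf.\ \cite{tak}, Wille \cite{wille} proved:

\begin{fact}\label{wille}
$FM(P)$ is finite if and only if $P$ has no subposet $1+1+1+1$ and no subposet $1+2+2$.
\end{fact}

Freese showed that the variety $\mc{M}$ of modular lattices is not generated by its finite members \cite{fr79} and that $FM(5)$ has an unsolvable word problem \cite{fr80}. Herrmann treated $FM(4)$ in \cite{fm4} and the equational theory of finite modular lattices in \cite{fin}. The last three papers rest on Freese's technique: one finds \emph{stable} elements in the coordinate ring of a $4$-frame, and forces group relations on them by reducing the frame.

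This accounts for the first of Wille's two posets. The second one describes two flags and a line in a plane. It supplies a $3$-frame and no further parameter, and a $3$-frame need not have a coordinate ring. Moreover, Herrmann \cite{arith} has listed all subdirectly irreducible modular lattices generated by an $n$-frame for $n\geq4$, and all Arguesian ones for $n=3$. We show that the remaining case is undecidable in a strong sense. Let $FM(\Phi)$ be the modular lattice freely generated by a $3$-frame $\Phi$, and fix recursively enumerable, recursively inseparable sets $K_0,K_1\subseteq\mathbb{N}$.

\begin{thm}\label{main}
There are terms $u,v$ and a computable sequence of terms $w_k$ in the generators of $\Phi$ such that the following hold.
\begin{enumerate}
\item In $FM(\Phi)$ one has $u\leq v$, $w_k=u$ for all $k\in K_0$, and $w_k=v$ for all $k\in K_1$.
\item There is a modular lattice of height $9$ with a $3$-frame at which $u$ and $v$ take distinct values.
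\end{enumerate}
In particular, $FM(\Phi)$ has an unsolvable word problem.
\end{thm}

This settles the word problem for all the lattices $FM(P)$. A lattice is \emph{weakly atomic} if each interval $[x,y]$ with $x<y$ contains a covering pair.

\begin{thm}\label{posets}
For a finite poset $P$ the following are equivalent.
\begin{enumerate}
\item $FM(P)$ is finite.
\item $FM(P)$ has a solvable word problem.
\item $FM(P)$ is a subdirect product of lattices with solvable word problem.
\item $FM(P)$ is weakly atomic.
\item $P$ has no subposet $1+1+1+1$ and no subposet $1+2+2$.
\end{enumerate}
\end{thm}

A modular lattice $S$ is \emph{splitting} in $\mc{M}$ if there is an identity $\iota$ such that each subvariety of $\mc{M}$ either contains $S$ or satisfies $\iota$, but not both. Day \cite{day} proved that finitely generated free lattices are weakly atomic and that splitting lattices generate the variety of all lattices. For modular lattices both statements fail: the first by Theorem~\ref{posets}, the second by the following result.

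\begin{thm}\label{var}
There is an identity in $4$ variables which fails in a modular lattice of height $9$, but holds
\begin{enumerate}
\item in every modular lattice whose $4$-generated sublattices have solvable word problem, hence in every computable modular lattice and in every subvariety of $\mc{M}$ with decidable equational theory;
\item in every lattice which is splitting in $\mc{M}$.
\end{enumerate}
Moreover, $\mc{M}$ is join irreducible in the lattice of varieties and has no maximal proper subvariety.
\end{thm}

Part (1) strengthens the main result of \cite{fr79} from finite to computable lattices. As far as we know, the word problems for $FM(\Phi)$ and $FM(1+2+2)$, the weak atomicity of $FM(n)$ for $n\geq4$, and the existence of a maximal subvariety of $\mc{M}$ had not been settled before.

The proof of Theorem~\ref{main} runs as follows. A $3$-frame generates infinitely many $3$-frames with a common $2$-frame. Carrying one coordinate around each of these gives coordinates which all induce the same map between intervals (Section~\ref{frames}). From them we obtain a $4$-frame with stable elements, to which Freese's technique applies (Section~\ref{coord}). The models are submodule lattices with the order altered at finitely many flags (Sections~\ref{glue} and \ref{model}); the idea of re-glueing a submodule lattice over a skeleton is taken from \cite{fm4,fin}. The theorems are proved in Sections~\ref{unsolv} and \ref{varsec}. We do not use the undecidability results of \cite{fr80,fm4,fin}, so the argument also gives new proofs for $FM(4)$ and $FM(5)$.

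\section{Frames and graphs}\label{frames}

\subsection{Frames}
In this section and the next we work in an arbitrary modular lattice. Joins are written $x+y$ and meets $xy$. Elements $a_1,\dots,a_n\geq o$ are \emph{independent} over $o$ if $a_k\sum_{i<k}a_i=o$ for all $k>1$. In this case $(x_1,\dots,x_n)\mapsto\sum x_i$ is a lattice embedding of the product of the intervals $[o,a_i]$. We often use the following form of the modular law:
\begin{equation}\label{cancel}
a(y+z)=y\quad\text{if } az\leq y\leq a.
\end{equation}

An $n$-\emph{frame} over $o$ consists of independent $a_1,\dots,a_n$ and, for each $j>1$, a common complement $c_{1j}=c_{j1}$ of $a_1$ and $a_j$ in $[o,a_1+a_j]$. For distinct $i,j>1$ put $c_{ij}=(a_i+a_j)(c_{1i}+c_{1j})$. It is well known \cite{neu} that each $c_{ij}$ is then a common complement of $a_i$ and $a_j$ in $[o,a_i+a_j]$, and that
\begin{equation}\label{cij}
c_{ik}=(a_i+a_k)(c_{ij}+c_{jk})\quad\text{for distinct } i,j,k.
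\end{equation}
Thus any index may take the role of $1$.

\subsection{Graphs}
Let $ab=o$. A \emph{graph} from $a$ to $b$ is a complement $r$ of $b$ in $[o,a+b]$. For $x\in[o,a]$ and $y\in[o,b]$ put
\[ r[x]=b(r+x),\qquad r^-[y]=a(r+y). \]
We call $x\mapsto r[x]$ the \emph{action} of $r$. In a frame, $c_{ij}$ is regarded as a graph from $a_i$ to $a_j$, and $c_{ji}$ as the same element regarded as a graph from $a_j$ to $a_i$. Their actions are mutually inverse.

\begin{lem}\label{graph}
Let $r$ be a graph from $a$ to $b$, $x\in[o,a]$, and $y\in[o,b]$.
\begin{itemize}
\item[(i)] $r+r[x]=r+x$. Also, $r[x]\leq y$ if and only if $x\leq r^-[y]$; so the action of $r$ determines $r^-$.
\item[(ii)] $r[r^-[y]]=y\cdot r[a]$ and $r^-[r[x]+y]=x+r^-[y]$.
\item[(iii)] If $a,b,c$ are independent and $s$ is a graph from $b$ to $c$, then $r\circ s:=(a+c)(r+s)$ is a graph from $a$ to $c$ with action $x\mapsto s[r[x]]$.
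\item[(iv)] If $a,a',b$ are independent, $r'$ is a graph from $a'$ to $b$, and $o\leq a''\leq a+a'$, then $(a''+b)(r+r')$ is a graph from $a''$ to $b$.
\item[(v)] Let $a,b,c$ be independent, $r[x]\leq y$, $z\in[o,c]$, and $X=x+y+z$. Then $r+X$ is a graph from $a+X$ to $b+X$ over $X$. It maps $x'+X$ to $r[x']+X$ for all $x'\in[x,a]$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $r+b(r+x)=(r+b)(r+x)=r+x$. Since $b(r+y)=y$, both inequalities are equivalent to $x\leq r+y$.

(ii) We have $b(r+a(r+y))=b(r+a)(r+y)=r[a]\cdot y$. By (i), $a(r+r[x]+y)=a(r+x+y)=x+r^-[y]$.

(iii) We have $r(b+c)=r(a+b)(b+c)=rb=o$, so $(r+s)(b+c)=s$ and $(r+s)c=o$. As $r+s+c=a+b+c$, the element $r\circ s$ is a graph. It maps $x$ to $c(r+s+x)=c(r+s+r[x])=c(s+r[x])$.

(iv) We have $r'(a+b)=r'b=o$, so $(r+r')(a+b)=r$. Hence $r+r'$ is a complement of $b$ in $[o,a+a'+b]$, and the claim follows by modularity.

(v) By (i) and \eqref{cancel},
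\[ b(r+x'+X)=b(r+r[x']+y+z)=b(r+r[x']+y)=r[x']+y. \]
Hence $(b+X)(r+x'+X)=r[x']+X$. For $x'=x$ this gives $(b+X)(r+X)=X$.
\end{proof}

\subsection{A sequence of $3$-frames}\label{seq}
Let $\Phi=(a_1,a_2,a_3,c_{12},c_{13})$ be a $3$-frame over $o$. Define
\[ p_0=a_2,\qquad q_n=(p_n+a_3)(a_1+c_{23}),\qquad p_{n+1}=(a_1+a_2)(q_n+c_{13}). \]

\begin{lem}\label{phin}
For each $n$, $\Phi_n=(a_1,p_n,a_3,p_{n+1},c_{13})$ is a $3$-frame with $a_1+p_n=a_1+a_2$, in which $q_n$ has the role of $c_{23}$.
\end{lem}

\begin{proof}
Suppose that $p_n$ is a complement of $a_1$ in $[o,a_1+a_2]$, as is the case for $n=0$. Then $a_1,p_n,a_3$ are independent. Both $a_2+a_3$ and $p_n+a_3$ are complements of $a_1$ in $[o,a_1+a_2+a_3]$. So $z\mapsto(p_n+a_3)(z+a_1)$ is an isomorphism of $[o,a_2+a_3]$ onto $[o,p_n+a_3]$. It sends $a_2,a_3,c_{23}$ to $p_n,a_3,q_n$. Hence $c_{13}$ and $q_n$ define a frame on $a_1,p_n,a_3$, and by \eqref{cij} its element $c_{12}$ is $p_{n+1}$. In particular, $p_{n+1}$ is again a complement of $a_1$ in $[o,a_1+a_2]$.
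\end{proof}

Put
\[ d_n=(p_n+a_3)(q_{n+1}+c_{13}),\qquad \sigma_n=(a_1+a_3)(d_n+d_{n+1}). \]
For a graph $r$ from $a_1$ to $a_3$ define $\tau_n(r)$ in three steps:
\begin{equation}\label{tau}
\begin{gathered}
r'=(p_n+a_3)(p_{n+1}+r),\qquad r''=(p_n+a_1)(r'+c_{13}),\\
\tau_n(r)=(a_1+a_3)(q_n+r'').
\end{gathered}
\end{equation}

\begin{lem}\label{same}
Each $\sigma_n$ is a graph from $a_1$ to $a_3$. If $r$ is a graph from $a_1$ to $a_3$, then $\tau_n(r)$ is a graph from $a_3$ to $a_1$ whose action does not depend on $n$.
\end{lem}

\begin{proof}
By Lemma~\ref{graph}(iv), applied in $\Phi_{n+1}$, $d_n$ is a graph from $p_n$ to $a_3$. The elements $p_n,p_{n+1},a_3$ are independent and $p_n+p_{n+1}\geq a_1$, so a second application gives the claim on $\sigma_n$.

In the notation of the frame $\Phi_n$ one has $\tau_n(r)=c_{32}\circ((c_{21}\circ r)\circ c_{31})$. By Lemma~\ref{graph}(iii) and \eqref{cij}, this is a graph with action $x\mapsto c_{31}[r[c_{31}[x]]]$. The element $c_{31}$ is common to all $\Phi_n$.
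\end{proof}

\section{Coordinates and stable elements}\label{coord}

\subsection{A $4$-frame with stable elements}
Given a frame $(A_i,C_{ij})$, a graph from $A_i$ to $A_j$ is \emph{stable} if it has the same action as $C_{ij}$. This notion is due to Freese \cite{fr80}. By Lemma~\ref{graph}(iii) and \eqref{cij}, compositions of stable graphs are stable.

Let $\Phi$ be as in Subsection~\ref{seq}. Define graphs from $a_3$ to $a_1$ by
\[ s_i=\tau_i(\sigma_0)\quad(i\geq0),\qquad s=s_0,\qquad t=\tau_0(\sigma_1), \]
and put
\[ S=s[a_3],\qquad T=t[a_3],\qquad b=s^-[T]+t^-[S], \]
\[ N=s[b]+t[b],\qquad O=N+c_{32}[b]+b. \]

\begin{lem}\label{four}
The elements
\[ A_1=a_3+O,\quad A_2=S+O,\quad A_3=T+O,\quad A_4=a_2+O, \]
\[ C_{12}=s+O,\quad C_{13}=t+O,\quad C_{14}=c_{23}+O \]
form a $4$-frame $\Psi$ over $O$. Each $G_i=s_i+O$ is a stable graph from $A_1$ to $A_2$.
\end{lem}

\begin{proof}
By Lemma~\ref{graph}(ii), $ST=s[s^-[T]]\leq s[b]$. Hence
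\[ (S+N)(T+N)=(S+t[b])(T+s[b])=t[b]+s[b]+ST=N. \]
Now $N,S,T\leq a_1$, $c_{32}[b]\leq a_2$, and $b\leq a_3$. Computing in the product of the intervals $[o,a_i]$, we see that $A_1,\dots,A_4$ are independent over $O$.

Again by Lemma~\ref{graph}(ii), $s^-[N]=b+s^-[t[b]]=b$, because $t[b]\leq T$. By \eqref{cancel},
\[ A_1(s+O)=O+a_3(s+N+b)=O+b+s^-[N]=O. \]
By Lemma~\ref{graph}(v), $(a_1+O)(s+O)=O$. Moreover $s+S=s+a_3=a_3+S$. So $C_{12}$ is a common complement of $A_1$ and $A_2$ in $[O,A_1+A_2]$. The same argument applies to $t$, $T$, and $C_{13}$. For $C_{14}$ apply Lemma~\ref{graph}(v) to $c_{32}$ and to $c_{23}$.

By Lemma~\ref{same}, $s_i$ has the same action as $s$. So the preceding argument applies to $s_i$, too, and $G_i$ is a graph from $A_1$ to $A_2$. Each element of $[O,A_1]$ has the form $x+O$ with $b\leq x\leq a_3$. By Lemma~\ref{graph}(v), both $G_i$ and $C_{12}$ map it to $s[x]+O$.
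\end{proof}

\subsection{Forcing relations}
The following is part of von Neumann's construction of the coordinate ring \cite{neu}; see \cite{fr79,fr80} for arbitrary modular lattices.

\begin{fact}\label{monoid}
For any $4$-frame $(A_i,C_{ij})$ in a modular lattice, the graphs from $A_1$ to $A_2$ form a monoid with unit $C_{12}$ under
\[ r\otimes r'=(r\circ C_{23})\circ(C_{31}\circ r'). \]
\end{fact}

Let $\Gamma$ be the monoid with generators $\gamma_1,\dots,\gamma_m$ and finitely many relations $\rho_j=\rho'_j$. For a word $\omega$ in the $\gamma_i$, let $\omega(G)$ be the corresponding $\otimes$-product of $G_1,\dots,G_m$ in the frame $\Psi$. Put
\[ x_2=O+\sum_j A_2\bigl(\rho_j(G)+\rho'_j(G)\bigr),\qquad x_k=C_{2k}[x_2]\quad(k\neq2), \]
\[ X=x_1+x_2+x_3+x_4,\qquad E(\omega)=\omega(G)+X. \]
Then $E(\omega)$ is a lattice term in the generators of $\Phi$, computable from $\omega$. The next lemma is Freese's method \cite{fr80}; we include the short proof.

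\begin{lem}\label{force}
If $\omega=\omega'$ in $\Gamma$, then $E(\omega)=E(\omega')$ for every $3$-frame in a modular lattice.
\end{lem}

\begin{proof}
By \eqref{cij}, $C_{kl}[x_k]=x_l$ for all $k\neq l$. So, by Lemma~\ref{graph}(v), if $r$ is a stable graph from $A_k$ to $A_l$ then $r+X$ is a graph from $A_k+X$ to $A_l+X$. For composable stable graphs $r,r'$ we have
\[ (r\circ r')+X\leq(r+X)\circ(r'+X). \]
Both sides are complements of the same element in the same interval, so they are equal. Consequently the $A_k+X$ and $C_{kl}+X$ form a $4$-frame over $X$, and $r\mapsto r+X$ is a homomorphism from the monoid of stable graphs from $A_1$ to $A_2$ into the monoid of this new frame.

For $r=\rho_j(G)$ and $r'=\rho'_j(G)$ one has $r+X\geq r+A_2(r+r')=r+r'$, and symmetrically $r'+X\geq r$. Hence $r+X=r'+X$. Thus the $G_i+X$ satisfy the relations of $\Gamma$.
\end{proof}

\section{Re-glueing a submodule lattice}\label{glue}

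\subsection{The construction}
Let $D$ be a skew field, and let $R=D\oplus I$ with $I=D\eps_1\oplus D\eps_2$, where $\eps_1,\eps_2$ are central and $I^2=0$. Let $M$ be the free left $R$-module with basis $e_1,e_2,e_3$, and let $V=De_1+De_2+De_3$. Thus $M=V\oplus IM$ has dimension $9$ over $D$. The letters $Q$ and $\ell$ denote subspaces of $V$ of dimension $1$ and $2$, respectively. A pair $Q<\ell$ is a \emph{flag}.

The submodules of $M$ correspond to the triples $(U,W,\mu)$, where $U\leq V$ and $IU\leq W\leq IM$ are subspaces and $\mu:U\to IM/W$ is linear. The submodule given by this triple is
\[ X=\{x+z\mid x\in U,\ z\in\mu(x)\}. \]
We write $\bar X=U$ and say that $X$ lies \emph{over} $U$. One has $\dim X=\dim U+\dim W$, and the only submodule over $V$ is $M$. Also, $(U,W,\mu)\subseteq(U',W',\mu')$ if and only if $U\leq U'$, $W\leq W'$, and $\mu(x)\subseteq\mu'(x)$ for all $x$ in a basis of $U$.

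Choose a generator $v_Q$ of each $Q$. For each flag $Q<\ell$ choose a map
\[ \theta_{Q\ell}:IM\to IM,\qquad \theta_{Q\ell}(z)=\lambda z+c, \]
with $0\neq\lambda\in D$ and $c\in IM$ depending on the flag. Each $\theta_{Q\ell}$ permutes the cosets of each subspace of $IM$. The flag is \emph{twisted} if $\theta_{Q\ell}$ is not the identity map.

Let $L$ be the set of all submodules of $M$ with the following relation $\sqsubseteq$. For a flag $Q<\ell$,
\[ (Q,W,\mu)\sqsubseteq(\ell,W',\mu')\iff W\leq W'\text{ and }\theta_{Q\ell}(\mu(v_Q))\subseteq\mu'(v_Q). \]
For all other pairs of submodules, $\sqsubseteq$ is inclusion.

\subsection{Modularity}
For a set $\Sigma$ of at most two $1$-dimensional subspaces of $V$, let $L_\Sigma$ consist of all $X$ such that $\bar X\in\Sigma$ or $\dim\bar X\neq1$. This set is closed under sums of submodules.

\begin{lem}\label{straight}
There is a permutation $\varphi$ of $L_\Sigma$, changing only the third entries of triples, such that $X\sqsubseteq Y$ if and only if $\varphi X\subseteq\varphi Y$.
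\end{lem}

\begin{proof}
For each $\ell$ fix a basis containing the vectors $v_Q$ with $Q\in\Sigma$ and $Q<\ell$. This is possible since $|\Sigma|\leq2$. In each triple $(\ell,W,\mu)$ replace these values $\mu(v_Q)$ by $\theta_{Q\ell}^{-1}(\mu(v_Q))$, and keep the values of $\mu$ on the other basis vectors. Leave all remaining triples fixed. This turns the relation between triples over $Q\in\Sigma$ and triples over $\ell>Q$ into inclusion, and affects no other comparison in $L_\Sigma$.
\end{proof}

\begin{pro}\label{modular}
$(L,\sqsubseteq)$ is a modular lattice of height $9$ with height function $\dim$. The join of $X$ and $Y$ lies over $\bar X+\bar Y$.
\end{pro}

\begin{proof}
If $X\sqsubseteq Y\sqsubseteq Z$ then $\bar X\leq\bar Y\leq\bar Z$, so $X,Y,Z$ belong to a common $L_\Sigma$. By Lemma~\ref{straight}, $\sqsubseteq$ is a partial order and $\dim$ is strictly increasing. The least element is $0$ and the greatest is $M$.

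Let $X,Y\in L_\Sigma$. Then $J=\varphi^{-1}(\varphi X+\varphi Y)$ is their join in $L_\Sigma$, and it lies over $\bar X+\bar Y$. Let $Z\notin L_\Sigma$ be an upper bound of $X$ and $Y$. Then $\bar Z$ is $1$-dimensional and not in $\Sigma$, which forces $\bar X=\bar Y=0$. So $J=X+Y\sqsubseteq Z$. Hence $J$ is the join $X\vee Y$ in $L$. Any two elements belong to some $L_\Sigma$ and $L$ has finite height, so $L$ is a lattice.

We claim that $\dim(X\wedge Y)$ equals
\[ \delta=\dim X+\dim Y-\dim(X\vee Y). \]
Whenever $X,Y\in L_\Sigma$, we have $\delta=\dim(\varphi X\cap\varphi Y)$. At most two distinct $1$-dimensional subspaces occur among $\bar X$, $\bar Y$, and $\overline{X\wedge Y}$. So all three elements belong to some $L_\Sigma$, and $\dim(X\wedge Y)\leq\delta$.

It remains to find a common lower bound of dimension $\delta$. We may assume $X,Y\neq M$. If $\dim(\bar X\cap\bar Y)\leq1$, let $\Sigma$ consist of the $1$-dimensional subspaces among $\bar X$, $\bar Y$, $\bar X\cap\bar Y$; there are at most two. Then $\varphi X\cap\varphi Y\in L_\Sigma$, and its preimage under $\varphi$ is as required.

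Otherwise $\bar X=\bar Y=\ell$ for some $\ell$. Taking $\Sigma=\emptyset$ and $\varphi$ the identity, we get $\dim(X\cap Y)=\delta$. If $X\cap Y$ lies over $0$ or $\ell$, it is a lower bound in $L$. If $X\cap Y=(Q,W,\mu)$, then replacing $\mu(v_Q)$ by $\theta_{Q\ell}^{-1}(\mu(v_Q))$ yields a lower bound of the same dimension.

Thus $\dim$ is a strictly increasing valuation, so $L$ is modular. A composition series of $M$ passing through $IM$ can be lifted to a chain of length $9$ by Lemma~\ref{straight}. Hence $\dim$ is the height function.
\end{proof}

\subsection{Calculations}
A \emph{point} of $L$ is a submodule $R(v_Q+z)$ with $z\in IM$. A \emph{line} is a submodule $(\ell,I\ell,\mu)$; equivalently, it is the sum of two points over distinct subspaces. Points have dimension $3$ and lines have dimension $6$. We use three rules.
\begin{itemize}
\item[(a)] For a line $\Lambda$ over $\ell>Q$, one has $R(v_Q+z)\sqsubseteq\Lambda$ if and only if $v_Q+\theta_{Q\ell}(z)\in\Lambda$.
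\item[(b)] If two points over distinct subspaces lie below a line, then their join is that line. If two lines over distinct subspaces lie above a point, then their meet is that point.
\item[(c)] If $\ell$ belongs to no twisted flag, then joins and meets of submodules of $\ell+IM$ are the ordinary ones.
\end{itemize}
Rule (a) is the definition of $\sqsubseteq$. For (b), note that any submodule over a $2$-dimensional subspace has dimension at least $6$, and that two lines as in (b) have join $M$. For (c), note that these submodules form an ideal of $L$ on which $\sqsubseteq$ is inclusion.

\section{The basic model}\label{model}

\begin{thm}\label{basic}
Let $D$ be a skew field of characteristic $0$, and let $\eta$ be a homomorphism of $\Gamma$ into its multiplicative group. There is a modular lattice of height $9$ with a $3$-frame at which $E(\omega')\leq E(\omega)$ holds only if $\eta(\omega')=\eta(\omega)$.
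\end{thm}

\begin{proof}
Put $\lambda_0=1$ and $\lambda_i=\eta(\gamma_i)$ for $1\leq i\leq m$. Consider the vectors
\[ g_n=e_2-ne_1,\qquad h_n=g_n-2e_3. \]
Form the lattice $L$ of Section~\ref{glue} with the following data, all other flags being untwisted.
\[
\begin{array}{c|c|cl}
v_Q&\ell&\theta_{Q\ell}(z)\\ \cline{1-3}
g_i&Dg_i+De_3&\lambda_iz&(1\leq i\leq m)\\
h_0&Dh_0+D(e_1-e_3)&z+\eps_1e_3\\
h_2&Dh_2+D(e_1-e_3)&z-\eps_2e_3
\end{array}
\]
Since the characteristic is $0$, the vectors $e_1$, $e_3$, $e_1-e_3$, $g_n$, $g_n-e_3$, $h_n$ span pairwise distinct subspaces. We evaluate the terms of Sections~\ref{frames} and \ref{coord} using rules (a)--(c).

\emph{Step 1: the frames.} For a point $Rx$ with $x\in V$ and $x\notin Dh_0\cup Dh_2$, lying below a line in $L$ is ordinary inclusion. So $a_i=Re_i$ and $c_{1j}=R(e_1-e_j)$ form a $3$-frame in $L$; the required meets are $0$ by the dimension formula. Moreover,
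\[ c_{23}=R(e_2-e_3),\qquad p_n=Rg_n,\qquad q_n=R(g_n-e_3). \]

\emph{Step 2: the elements $\sigma_0$ and $\sigma_1$.} The point $d_n$ is the meet of the lines $Rg_n+Re_3$ and $Rh_n+R(e_1-e_3)$. By (a) and (b),
\[ d_0=R(h_0-\eps_1e_3),\qquad d_1=Rh_1,\qquad d_2=R(h_2+\eps_2e_3). \]
The subspace $Dh_0+De_1$ belongs to no twisted flag, so the joins $d_0+d_1$ and $d_1+d_2$ are ordinary sums. As $h_n-h_{n+1}=e_1$, we obtain
\[ \sigma_0=R(e_1-\eps_1e_3),\qquad \sigma_1=R(e_1-\eps_2e_3). \]

\emph{Step 3: the maps $\tau_i$.} Let $r=R(e_1-\eps e_3)$ with $\eps\in I$, and let $0\leq i\leq m$. We follow \eqref{tau}.

The line $p_{i+1}+r$ is the ordinary sum and contains $g_i-\eps e_3$. The point generated by this vector lies below $p_i+a_3$, since $g_i-\lambda_i\eps e_3\in Rg_i+Re_3$. Hence $r'=R(g_i-\eps e_3)$.

The next step involves no twisted flag. The line $r'+c_{13}$ contains $g_i-\eps e_3-\eps(e_1-e_3)$, so $r''=R(g_i-\eps e_1)$.

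The line $q_i+r''$ lies over $Dg_i+De_3$. By (a) and (b) it is
\[ R(g_i-e_3)+R(g_i-\lambda_i\eps e_1). \]
Therefore $\tau_i(r)=R(e_3-\lambda_i\eps e_1)$. In particular,
\[ s_i=R(e_3-\lambda_i\eps_1e_1),\qquad t=R(e_3-\eps_2e_1). \]

\emph{Step 4: the $4$-frame.} Neither $De_1+De_3$ nor $De_2+De_3$ belongs to a twisted flag. Rule (c) for the first of these gives
\[ S=D\eps_1e_1,\qquad T=D\eps_2e_1,\qquad b=Ie_3,\qquad N=0. \]
Rule (c) for the second gives $O=Ie_2+Ie_3$. It also shows that the interval $[O,\,Re_2+Re_3+IM]$ of $L$ is the subspace lattice of the $D$-vector space whose basis $f_1,f_2,f_3,f_4$ consists of the cosets modulo $O$ of
\[ e_3,\qquad \eps_1e_1,\qquad \eps_2e_1,\qquad e_2. \]
In this subspace lattice,
\[ A_k=Df_k,\qquad C_{1k}=D(f_1-f_k),\qquad G_i=D(f_1-\lambda_if_2). \]
One has $D(f_1-\lambda f_2)\otimes D(f_1-\lambda'f_2)=D(f_1-\lambda\lambda'f_2)$. Hence $\omega(G)=D(f_1-\eta(\omega)f_2)$ for every word $\omega$. In particular $\rho_j(G)=\rho'_j(G)$ for all $j$, so $X=O$ and $E(\omega)=D(f_1-\eta(\omega)f_2)$. The claim follows.
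\end{proof}

\section{Unsolvability}\label{unsolv}

\subsection{A group within a skew field}
The next lemma combines a device of Miller \cite{miller} with Mihailova's subgroup of a product of free groups \cite{mih}. It is a variant of Macintyre's argument for skew fields \cite{mac}.

\begin{lem}\label{group}
There are a finitely presented group $\Gamma$, words $\zeta,\zeta'$, a computable sequence of words $\zeta_k$, and a homomorphism $\eta$ of $\Gamma$ into the multiplicative group of a skew field of characteristic $0$, such that $\eta(\zeta)\neq\eta(\zeta')$ and, in $\Gamma$,
\[ \zeta_k=\zeta\quad(k\in K_0),\qquad \zeta_k=\zeta'\quad(k\in K_1). \]
\end{lem}

\begin{proof}
Consider the group with generators $g,y_0,y_1,\dots$ and relations $y_k=1$ for $k\in K_0$ and $y_k=g$ for $k\in K_1$. Since $K_0$ and $K_1$ are disjoint, $g\neq1$. By the embedding theorems of Higman--Neumann--Neumann and of Higman \cite[IV.3, IV.7]{ls}, this group embeds into a finitely presented group
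\[ H=\langle x_1,\dots,x_n\mid r_1,\dots,r_l\rangle \]
in such a way that a word representing $y_k$ can be computed from $k$. We write $g$ and $y_k$ also for these words.

Let $\Gamma$ have generators $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n,\zeta$, and relations stating that each $\alpha_i$ commutes with each $\beta_j$, and that $\zeta$ commutes with all $\alpha_i\beta_i$ and all $r_j(\alpha)$. For every group word $f$, the element $\zeta$ then commutes with $f(\alpha)f(\beta)$. So it commutes with the conjugate of $r_j(\alpha)$ by $f(\alpha)f(\beta)$, which is $f(\alpha)r_j(\alpha)f(\alpha)^{-1}$. Therefore
\[ \zeta(f):=f(\alpha)\,\zeta\,f(\alpha)^{-1} \]
depends only on the value of $f$ in $H$. Put $\zeta'=\zeta(g)$ and $\zeta_k=\zeta(y_k)$.

Let $F_n$ be the free group on the $x_i$. The group $\Delta=F_n\times F_n$ acts on the rational function field $\mathbb{Q}(\xi_h\mid h\in H)$, the pair $(f,f')$ sending $\xi_h$ to $\xi_{fhf'^{-1}}$. Since $\Delta$ admits a total order invariant on both sides, the skew group ring of this action embeds into a Mal'cev--Neumann skew field \cite[\S14]{lam}. There, conjugation by elements of $\Delta$ induces the given action. Define
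\[ \eta(\alpha_i)=(x_i,1),\qquad \eta(\beta_i)=(1,x_i),\qquad \eta(\zeta)=\xi_1. \]
The pairs $(x_i,x_i)$ and $(r_j,1)$ fix $\xi_1$, so $\eta$ is a homomorphism. Finally, $\eta(\zeta')=\xi_g\neq\xi_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Present the group $\Gamma$ of Lemma~\ref{group} as a monoid, by adding inverses of the generators. Put
\[ u=E(\zeta),\qquad v=E(\zeta)+E(\zeta'),\qquad w_k=E(\zeta)+E(\zeta_k). \]
Then (1) follows from Lemma~\ref{force}, and (2) from Theorem~\ref{basic}. The last assertion is a case of the next lemma. \qed

\medskip
The second part of the lemma is an instance of a known link between inseparability and density, cf.\ \cite{as}.

\begin{lem}\label{dense}
Let $H$ be a finitely generated modular lattice with a $3$-frame at which $u\neq v$. Then $H$ has an unsolvable word problem. If $H$ is finitely presented within $\mc{M}$, then its interval $[u,v]$ contains no covering pair.
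\end{lem}

\begin{proof}
Fix terms in the generators of $H$ for the elements of the frame. The set of all $k$ with $w_k=u$ in $H$ contains $K_0$ and is disjoint from $K_1$. So it is not recursive.

Now let $H$ be finitely presented, so that equality of terms in $H$ is recursively enumerable. Suppose $u\leq x\prec y\leq v$. For every $k$, the element $(x+w_k)y$ equals exactly one of $x$ and $y$. We can find out which one by enumerating the equations true in $H$. The answer is $x$ for $k\in K_0$ and $y$ for $k\in K_1$, which contradicts inseparability.
\end{proof}

\subsection{Proof of Theorem~\ref{posets}}
By Fact~\ref{wille}, (1) and (5) are equivalent. Clearly (1) implies (2), (3), and (4).

Suppose that (5) fails. We first map $FM(P)$ onto $FM(\Phi)$. If $P$ has a subposet $P_0=1+1+1+1$, send its elements to $a_2,a_3,c_{12},c_{13}$. These generate $FM(\Phi)$, since $a_1=(a_2+c_{12})(a_3+c_{13})$. If $P$ has a subposet $P_0=1+2+2$, send it to
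\[ a_2+a_3,\qquad c_{12}\leq a_1+a_2,\qquad c_{13}\leq a_1+a_3. \]
These generate, too, since $a_i=(a_i+a_j)(a_i+a_k)$ for $\{i,j,k\}=\{1,2,3\}$. In either case, extend this map $\pi$ to $P$ by
\[ \pi(p)=o+\sum\{\pi(q)\mid q\in P_0,\ q\leq p\}. \]
The extension preserves order, so it induces a surjective homomorphism $\pi:FM(P)\to FM(\Phi)$.

By Huhn's theorem \cite{huhn}, $FM(\Phi)$ is projective in $\mc{M}$. Hence $FM(P)$ contains a $3$-frame which $\pi$ maps to $\Phi$. By Theorem~\ref{main}(2), $u<v$ at this frame. Lemma~\ref{dense} shows that (2) and (4) fail. It also shows that $u$ and $v$ are identified in every homomorphic image of $FM(P)$ with solvable word problem, so (3) fails. \qed

\section{Varieties}\label{varsec}

\subsection{Computable lattices and splitting lattices}\label{split}
Apply the last proof to the $4$-element antichain. Then $u,v,w_k$ become terms in $4$ variables. The identity $w_k=u$ holds in $\mc{M}$ for $k\in K_0$, and $w_k=v$ holds in $\mc{M}$ for $k\in K_1$. The identity $u=v$ fails in the lattice of Theorem~\ref{main}(2). By Lemma~\ref{dense} it holds in every modular lattice whose $4$-generated sublattices have solvable word problem. This proves Theorem~\ref{var}(1); for a variety with decidable equational theory, consider its free lattice on $4$ generators.

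For Theorem~\ref{var}(2), let $S$ be splitting in $\mc{M}$, with associated identity $\iota$. Since $S\in\mc{M}$, the identity $\iota$ fails in $\mc{M}$. Suppose that $u=v$ fails in $S$. Then, for every $k$, at least one of the identities $w_k=u$ and $w_k=v$ fails in $S$. The subvariety of $\mc{M}$ defined by that identity omits $S$, so it satisfies $\iota$. Hence at least one of the following statements is true:
\begin{itemize}
\item[(0)] $w_k=v$ implies $\iota$ within $\mc{M}$;
\item[(1)] $w_k=u$ implies $\iota$ within $\mc{M}$.
\end{itemize}
Given $k$, search simultaneously for equational derivations of both, and output the label of the first one found. This always terminates. For $k\in K_0$ statement (1) is false, and for $k\in K_1$ statement (0) is false. So we have separated $K_0$ from $K_1$ recursively, a contradiction.

\subsection{Join irreducibility}
The next lemma uses completely join irreducible elements as the points of a geometry, in the manner of \cite{hpr}.

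\begin{lem}\label{two}
If each of two identities fails in some modular lattice, then both fail in one subdirectly irreducible modular lattice.
\end{lem}

\begin{proof}
We first show that an identity failing in $\mc{M}$ fails in a modular lattice $H_1$ with top $e$ and a coatom $e'$, and moreover in every homomorphic image of $H_1$ which does not identify $e$ and $e'$.

We may take the identity to be an inequality $t\leq s$, failing at a tuple $\bar x$ in a bounded modular lattice. Passing to the filter lattice, we may assume this lattice to be dually algebraic. Then joins distribute over meets of chains, and each element is a join of completely join irreducible elements, which we call \emph{irreducible}. We write $p_*$ for the unique lower cover of an irreducible $p$.

Suppose that $p$ is irreducible, $p\leq y+z$, $p\not\leq y$, and $p\not\leq z$. By Zorn's Lemma there are $q\leq y$ and $r\leq z$, each minimal subject to $p\leq q+r$. From $p\leq q(p+r)+r$ we get $q\leq p+r$. So $[pr,p]$ and $[qr,q]$ both transpose to $[r,p+r]$. Since $pr\leq p_*$, the interval $[qr,q]$ has a greatest element $q_*$ below $q$. If $q'<q$, then $q'+qr<q$ by minimality of $q$, so $q'\leq q_*$. Thus $q$ is irreducible, and $q/q_*$ is projective to $p/p_*$ within $[0,q+r]$. The same holds for $r$.

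By induction on the term $t$ we obtain the following. For each irreducible $p\leq t(\bar x)$ there is a finite set $Y\ni p$ of irreducibles, with join $e$, such that $p\leq t(x_1e,\dots,x_ne)$ and all $q/q_*$ with $q\in Y$ are projective to $p/p_*$ within $[0,e]$. Indeed, for a variable take $Y=\{p\}$, and for a meet take the union of the two sets. For a join, either $p$ lies below one joinand, or we apply the preceding paragraph and add $p$ to the union of the sets obtained for $q$ and $r$.

Choose $p\leq t(\bar x)$ with $p\not\leq s(\bar x)$, and let $H_1=[0,e]$. At the tuple $(x_ie)$ one has $p\leq t$ and $ps\leq p_*$. So $t\leq s$ fails in each homomorphic image of $H_1$ which separates $p$ from $p_*$. Write $e=q+e''$ with $q\in Y$ and $q\not\leq e''$, using a minimal subset of $Y$ with join $e$. Then $q/q_*$ transposes to $e/e'$, where $e'=q_*+e''$. This proves our first claim.

Apply this claim to the first identity. Apply its dual to the second identity, obtaining a lattice $H_2$ with a distinguished atom $a$. Glue $H_1$ and $H_2$ by identifying the filter $\{e',e\}$ with the ideal $\{0,a\}$. By Hall and Dilworth \cite{hd} the result is modular. Factor it by a congruence which is maximal with respect to separating $e'$ from $e$. The quotient is subdirectly irreducible, and both identities fail in it.
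\end{proof}

We can now finish the proof of Theorem~\ref{var}. By J\'onsson's Lemma \cite{jon}, a subdirectly irreducible lattice in the join of two lattice varieties belongs to one of them. So Lemma~\ref{two} shows that $\mc{M}$ is not the join of two proper subvarieties.

Suppose that $\mc{W}$ is a maximal proper subvariety of $\mc{M}$, and let $\iota$ be an identity which holds in $\mc{W}$ but not in $\mc{M}$. By Lemma~\ref{two}, both $\iota$ and $u=v$ fail in some subdirectly irreducible $S\in\mc{M}$. If a subvariety $\mc{U}$ of $\mc{M}$ does not satisfy $\iota$, then $\mc{U}\vee\mc{W}=\mc{M}$. Since $S\notin\mc{W}$, this gives $S\in\mc{U}$. If $\mc{U}$ satisfies $\iota$, then $S\notin\mc{U}$. So $S$ is splitting in $\mc{M}$, which contradicts Subsection~\ref{split}. \qed

\section{Remarks}

The proof uses a single model. Let $\mc{V}\subseteq\mc{M}$ be any variety containing it, for instance one containing all modular lattices of height $9$. By Lemma~\ref{dense}, the lattices freely generated in $\mc{V}$ by a $3$-frame, or by a finite poset violating Theorem~\ref{posets}(5), have unsolvable word problem.

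Our model is infinite, and the method does not pass directly to finite lattices. For the canonical frame over a ring $R$, the graph $R(e_1-ge_2)$ of a unit $g$ is stable if and only if $Jg=J$ for every left ideal $J$. This is automatic for skew fields, but it fails for group rings such as $\mathbb{F}_5[S_3]$. The same restriction appears to affect the stability assertion for arbitrary groups in \cite[Lemma 7.3]{fin}, which is not used here.

\begin{prob}
Is the set of equations valid for all $3$-frames in finite modular lattices recursive?
\end{prob}

By Theorem~\ref{var}, splitting modular lattices share an identity with the computable ones. This suggests a sharper question.

\begin{prob}
Is every lattice which is splitting in $\mc{M}$ finite?
\end{prob}

\end{document}
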